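\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Sal}{\operatorname{Sal}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Splitting off embedded spheres]{Splitting off embedded spheres from coverings of arrangement complements}
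\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoshinaga attached a sphere in the complexified complement to each locally consistent system of half-spaces of a real arrangement, and showed that it is essential when the system is inconsistent. We prove that, for every $N\geq2$, all these essential spheres split off simultaneously as wedge summands of the mod $N$ homology covering of the projectivized complement. They form a basis of a free direct summand of the homotopy group, over the group ring of a subgroup of finite index. The proof takes place in the Salvetti complex and also extends Yoshinaga's theorem to oriented matroids. Finally, we answer his question on the twisted Hurewicz map of the arrangement $X_2$.
\end{abstract}

\subjclass[2020]{Primary 52C35, Secondary 52C40, 55Q52}
\keywords{Hyperplane arrangements, homotopy groups, Salvetti complex, local system homology}
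\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be the complement of a central arrangement in $\C^\ell$, and let $U=M/\C^\times$. The arrangement is $K(\pi,1)$ when the universal covering of $M$ is contractible. Complexified simplicial arrangements have this property \cite{De}, while generic ones do not \cite{Ha}; see \cite{FR} for a survey. For hypersolvable arrangements, and for generic sections of aspherical ones, the first non-zero higher homotopy group is known as a module over $\pi_1$ \cite{PS,DP}. Little is known about these modules in general. Ordinary homology gives no information, since the higher Hurewicz maps of $M$ are zero \cite{Ra}.

For a real arrangement, Yoshinaga \cite{Y} constructed an $(\ell-1)$-sphere $S(\eps)\subset M$ from each locally consistent system of half-spaces $\eps$. He proved that $S(\eps)$ is null-homotopic exactly when the half-spaces have a common point. The resulting obstruction to asphericity was reformulated algebraically in \cite{DDP}, shown to be compatible with restriction in \cite{Mu}, and applied in \cite{SY,CHQY,LY}. These works use the non-triviality of one sphere at a time. An arrangement of $n$ hyperplanes can, however, have nearly $2^n$ essential spheres of this kind, and it is natural to ask how they are related.

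In this paper we show that, in a suitable finite covering, they are not related at all. For $\ell\geq3$ and $N\geq2$, the mod $N$ homology covering $U_N$ of $U$ has a decomposition
\[
U_N\simeq Y\vee\bigvee_{\eps}S(\eps),
\]
where $\eps$ runs through all locally consistent, inconsistent systems. In particular, the spheres satisfy no linear relation in $\pi_{\ell-1}(M)$, even with coefficients in $\Z[\pi_1(U_N)]$. The statement fails for $N=1$, and the degree $2^{n-1}$ of $U_2$ is optimal up to a factor polynomial in $n$. We do not determine the relations over the full group ring $\Z[\pi_1(U)]$, and we do not obtain a characterization of $K(\pi,1)$ arrangements.

In \S\ref{sec:sys} we recall systems of half-spaces, in a language that applies to oriented matroids.

In \S\ref{sec:sphere} we describe the spheres and the coverings, both geometrically and cellularly, and state the main result.

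In \S\ref{sec:proof} we give the proofs. All the spheres lift to one small subcomplex of a covering of the Salvetti complex, where their independence is visible. The main step shows that a cycle of this subcomplex which bounds in the covering already bounds in the subcomplex.

In \S\ref{sec:cor} we strengthen Yoshinaga's obstruction to asphericity. We also show that a rank one local system detects $\pi_2$ for the arrangement $X_2$, which escapes that obstruction. This answers \cite[Question 5.6]{Y}.

\section{Locally consistent systems of half-spaces}\label{sec:sys}

\subsection{Signs and covectors}

Let $\A=\{H_1,\dots,H_n\}$ be a central essential arrangement in $V=\R^\ell$, with $\ell\geq3$. Fix a unit vector $x_0$ on none of the hyperplanes, and linear forms $\alpha_j$ with $H_j=\ker\alpha_j$ and $\alpha_j(x_0)=1$. A vector $\eps\in\{\pm1\}^n$ selects the half-spaces $\{\eps_j\alpha_j>0\}$. For a flat $X$, that is, an intersection of members of $\A$, let $\A_X$ be the set of hyperplanes containing $X$.

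\begin{definition}[\cite{Y}]
The system $\eps$ is \emph{consistent at $X$} if the selected half-spaces of the members of $\A_X$ have a common point. It is \emph{consistent} if this holds for $X=0$, and \emph{locally consistent} if it holds for all $X\neq0$.
\end{definition}

We write $\E=\E(\A)$ for the set of locally consistent systems which are not consistent. We write $\Sigma_k$ for the set of systems which are consistent at all flats of codimension at most $k$.

We identify a face of $\A$ with its sign vector $F\in\{0,\pm1\}^n$, called a \emph{covector}. The covectors of chambers are the \emph{topes}; the chamber of $x_0$ is $\one=(1,\dots,1)$. Put $z(F)=\{j\mid F_j=0\}$, and let $\rk F$ be the rank of $z(F)$, which is the codimension of the face. The sign vector $F\circ G$ is obtained by replacing the zero entries of $F$ with the corresponding entries of $G$, and $F\leq G$ means $F\circ G=G$. Then $\eps$ is consistent at the span of $F$ if and only if $F\circ\eps$ is a tope.

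In this form, $\E$ and $\Sigma_k$ are defined for any simple oriented matroid of rank $\ell$, reoriented so that $\one$ is a tope. We use the dual ball of the oriented matroid \cite[\S4.3]{BLSWZ}, which for an arrangement is its zonotope. It is a regular cell decomposition of an $\ell$-ball, with a cell $F^*$ of dimension $\rk F$ for each covector $F$. The faces of $F^*$ are the $G^*$ with $G\geq F$.

\subsection{An identity for topes}

The following is a form of the Witt identity; see \cite{AM} for arrangements.

\begin{lemma}\label{lem:witt}
For topes $C$ and $T$,
\[
\sum_{G\,:\,G\circ T=C}(-1)^{\rk G}=
\begin{cases}1&\text{if }T=-C,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $D=\{j\mid T_j\neq C_j\}$. The equation $G\circ T=C$ says that $G_j=-T_j$ for $j\in D$, and $G_j\neq-T_j$ for $j\notin D$. By inclusion and exclusion, the sum equals
\[
\sum_{J\subset\{1,\dots,n\}\setminus D}(-1)^{|J|}
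\sum_{G\,:\,G_j=-T_j\ (j\in D\cup J)}(-1)^{\rk G}.
\]
The inner sum runs over the faces in an intersection of open half-spaces, which is non-empty because it contains $-T$. It equals $1$ by Euler's relation. For oriented matroids, this holds because the corresponding cells $G^*$ form a contractible complex \cite{BCK}. The outer sum is then zero unless $D=\{1,\dots,n\}$.
\end{proof}

\section{Embedded spheres}\label{sec:sphere}

\subsection{The bouquet and the coverings}

Let $M=M(\A)\subset V\otimes\C$ be the complexified complement, and let $S\subset V$ be the unit sphere. If $\eps$ is locally consistent, a partition of unity gives a continuous map $\theta:S\to V$ with
\begin{equation}\label{eq:comp}
\theta(x_0)=0,\qquad \eps_j\alpha_j(\theta(x))>0\quad\text{for }x\in S\cap H_j.
\end{equation}
Yoshinaga's sphere $S(\eps)$ is the embedding $x\mapsto x+\ii\,\theta(x)$ of $S$ in $M$. The conditions \eqref{eq:comp} are convex, so its class in $\pi_{\ell-1}(M,x_0)$ depends only on $\eps$. The main theorem of \cite{Y} says that this class is zero if and only if $\eps$ is consistent. We assemble the essential spheres into one map
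\[
s:B=\bigvee_{\eps\in\E}S^{\ell-1}\longrightarrow M.
\]

For $N\geq1$, put
\[
M_N=\{t\in(\C^\times)^n\mid (t_1^N,\dots,t_n^N)=(\alpha_1(z),\dots,\alpha_n(z))\text{ for some }z\in M\},
\]
with base point $\one$, and put $U_N=M_N/\C^\times$. Then $M_N\to M$ is a covering, and the coordinate $t_1$ gives $M_N\cong U_N\times\C^\times$. The covering $U_N\to U=M/\C^\times$ has degree $N^{n-1}$, and its group $\Gamma_N=\pi_1(U_N)$ is the kernel of $\pi_1(U)\to H_1(U,\Z/N)$. The spaces $M$, $U$ and $U_N$ have the same higher homotopy groups. Since $B$ is simply connected, $s$ lifts to $M_N$ and induces a based map $s_N:B\to U_N$.

\subsection{A cellular model}\label{sec:model}

The Salvetti complex $\Sal$ of an oriented matroid \cite{Sa,GR} is a regular CW complex with a cell $[F,T]$ for each covector $F$ and each tope $T\geq F$. The faces of $[F,T]$ are the cells $[G,G\circ T]$ with $G\geq F$. Thus $[F,T]$ is a copy of $F^*$, and we orient it by a fixed orientation of $F^*$. The vertices are the topes. We call $T$ the \emph{source} of $[F,T]$, and $F\circ(-T)$ its \emph{sink}. Cells of dimension $\ell$ and $\ell-1$ are called \emph{top cells} and \emph{facets}.

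For $\eps\in\{\pm1\}^n$, let $e(G,\eps)\in\{0,1\}^n$ be the indicator vector of $\{j\mid G_j=-\eps_j\}$. Define a covering $\Sal_N$ of $\Sal$ as follows. Its cells over $[F,T]$ are the symbols $\langle F,m\rangle$ with $m\in(\Z/2N)^n$ and $((-1)^{m_j})_j=T$. The faces of $\langle F,m\rangle$ are
\begin{equation}\label{eq:face}
\langle G,\,m+e(G,T)\rangle,\qquad G\geq F.
\end{equation}
We call $m$ the \emph{label} of the vertex $\langle T,m\rangle$. On the vertices of $\langle F,m\rangle$, the $j$-th coordinate of the label equals $m_j$ if $j\notin z(F)$, and takes the two values $m_j$ and $m_j+1$ if $j\in z(F)$. The base vertex has label $0$.

If $\eps$ is locally consistent, the cells $[F,F\circ\eps]$ with $F\neq0$ form a copy of the boundary of the dual ball. This sphere lifts to the subcomplex
\begin{equation}\label{eq:lift}
\widehat S(\eps)=\{\langle F,\,b+e(F,\eps)\rangle\mid F\neq0\}\subset\Sal_N,
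\qquad b=\tfrac12(\eps-\one).
\end{equation}
The vertex of $\widehat S(\eps)$ over a tope $T$ has $j$-th coordinate $0$ if $T_j=1$, and $\eps_j$ if $T_j=-1$. In particular, $\widehat S(\eps)$ contains the base vertex.

For an arrangement, this is a model of the preceding subsection. Choose a point $p_F$ in each face, with $p_{-F}=-p_F$ and $p_{\one}=x_0$. Send the barycenter of $[F,T]$ to $p_F+\ii(p_T-p_F)$, and extend linearly over the barycentric subdivision. By Salvetti's theorem \cite{Sa}, this embeds $\Sal$ in $M$, and the embedding is a homotopy equivalence.

Suppose that $\operatorname{Re}\alpha_j$ vanishes at an interior point of a simplex of the subdivision. Then $F_j=0$ for every vertex $[F,T]$ of that simplex. These vertices have a common sign $T_j$, which is the sign of $\operatorname{Im}\alpha_j$ at the point. This has two consequences. First, after division by the norm of the real part, the cells $[F,F\circ\eps]$ form the graph of a map satisfying \eqref{eq:comp}. So they represent $S(\eps)$. Second, the closed cell $[F,T]$ lies in
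\begin{equation}\label{eq:star}
O_T=\{z\mid\alpha_j(z)\notin-\ii\,T_j\R_{\geq0}\text{ for all }j\},
\end{equation}
which is star-shaped about $\ii\,p_T$. Along a path in this cell from the source to another vertex, $\arg\alpha_j$ therefore increases by $\pi$ if $H_j$ separates the two topes, and is otherwise unchanged. Hence $\Sal_N$ is the preimage of $\Sal$ in $M_N$, the vertex with label $m$ having $\arg t_j=\pi m_j/N$.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $\A$ be a central essential arrangement in $\R^\ell$, with $\ell\geq3$, and let $N\geq2$.
\begin{enumerate}
\item There are a finite CW complex $Y$ and a homotopy equivalence
\[
Y\vee\bigvee_{\eps\in\E}S^{\ell-1}\longrightarrow U_N
\]
which restricts to $s_N$ on the bouquet.
\item The classes $[S(\eps)]$, $\eps\in\E$, form a basis of a free direct summand of the $\Z[\Gamma_N]$-module $\pi_{\ell-1}(M,x_0)$.
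\end{enumerate}
\end{theorem}

Thus an integral combination of the spheres of locally consistent systems is zero if and only if it involves only consistent systems. Moreover, $\pi_j(B)\to\pi_j(M)$ is split injective for every $j\geq2$. For $N=1$ the theorem is false whenever $\E\neq\emptyset$, by the vanishing of the Hurewicz map \cite{Ra}.

The proof gives the following without any assumption of realizability.

\begin{theorem}\label{thm:om}
For a simple oriented matroid of rank $\ell\geq3$ and for $N\geq2$, the map $\bigvee_{\eps\in\E}\widehat S(\eps)\to\Sal_N$ has a left homotopy inverse.
\end{theorem}

When base points are forgotten, exactly one kind of coincidence appears.

\begin{proposition}\label{prop:free}
For $\eps,\eps'\in\E(\A)$, the spheres $S(\eps)$ and $S(\eps')$ are freely homotopic in $M$, up to orientation, if and only if $\eps'=\pm\eps$.
\end{proposition}

\section{Proofs}\label{sec:proof}

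\subsection{The half-turn}

Fix $N\geq2$. We work in a regular covering $P\to\Sal_N$ with group $\Gamma$. We assume that $P$ has a cellular automorphism $\Delta$ such that
\begin{itemize}
\item[(i)] $\Delta$ covers the involution $[F,T]\mapsto[-F,-T]$ of $\Sal$;
\item[(ii)] $\Delta$ sends the source of each top cell to its sink;
\item[(iii)] $\Delta$ commutes with $\Gamma$, and $\Delta^{2N}$ is the identity.
\end{itemize}
This is the half-turn familiar from \cite{De}. Two cases will be used.

For an oriented matroid, take $P=\Sal_N$ and $\Gamma=1$, and put $\Delta\langle F,m\rangle=\langle-F,m+\one\rangle$.

For an arrangement, let $\widetilde U$ be the universal covering of $U_N$. Take for $P$ the preimage of $\Sal_N$ in $\widetilde U\times\C^\times$, so that $\Gamma=\Gamma_N$. Let $\Delta$ be multiplication by $\exp(\pi\ii/N)$ on the second factor. Conditions (i) and (iii) are clear. Condition (ii) holds because the contractible set \eqref{eq:star} contains both the cell $[0,T]$ and the arc $\exp(\ii\,\varphi)p_T$, $0\leq\varphi\leq\pi$.

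Each vertex $u$ of $P$ inherits a label $m(u)$, and $m(\Delta u)=m(u)+\one$. Hence each $\Delta$-orbit of vertices has length $2N$.

Chains on $P$ have coefficients in an abelian group and may be infinite; the boundary is defined because $P$ is locally finite. Each vertex $u$ is the source of exactly one top cell, and we write $c(u)$ for the coefficient of that cell in an $\ell$-chain $c$. The antipodal map of the dual ball has degree $(-1)^\ell$, so
\[
(\Delta_*c)(u)=(-1)^\ell c(\Delta^{-1}u).
\]
We record the following description of incidences.
\begin{itemize}
\item[$(*)$] A facet over $[F,T]$ lies in exactly one top cell over $[0,T']$ for each tope $T'$ with $F\circ T'=T$, and in no other top cell. The incidence number is $\pm1$ and depends only on $F$.
\end{itemize}

The next lemma is a cellular counterpart of the Borel--Moore cycle of \cite{Y}, which is the orbit of a chamber under the circle action.

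\begin{lemma}\label{lem:turn}
Let $c$ be an $\ell$-chain on $P$, and let $u$ be a vertex. If $\partial c$ vanishes on all facets containing $u$, then $(\Delta_*c)(u)=c(u)$.
\end{lemma}

\begin{proof}
Let $u$ lie over the tope $C$. For each tope $T$, exactly one top cell over $[0,T]$ contains $u$. Let $\gamma(T)$ be its coefficient in $c$. Then $\gamma(C)=c(u)$, and $\gamma(-C)=c(\Delta^{-1}u)$ by (ii).

Let $F\leq C$ have rank $\ell-1$. By $(*)$ and the hypothesis, $\gamma$ sums to zero over each fiber of the map $T\mapsto F\circ T$. Every non-zero $G\leq C$ lies above such an $F$, and $G\circ T=G\circ(F\circ T)$. So $\gamma$ also sums to zero over $\{T\mid G\circ T=C\}$. By Lemma \ref{lem:witt},
\[
\gamma(-C)=\sum_{G\leq C}(-1)^{\rk G}\sum_{T\,:\,G\circ T=C}\gamma(T)=(-1)^\ell\gamma(C),
\]
since only $G=0$ contributes.
\end{proof}

\subsection{The box}

Let $Q\subset\Sal_N$ be the subcomplex of those cells whose vertices all have labels in $\{-1,0,1\}^n$. Let $\widetilde Q$ be its preimage in $P$. By \eqref{eq:lift}, $Q$ contains $\widehat S(\eps)$ for every locally consistent $\eps$. The top cells of $Q$ are the $\langle0,m\rangle$ with $m\in\{-1,0\}^n$, and their boundaries are the spheres $\widehat S(T)$, where $T$ is a tope.

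\begin{lemma}\label{lem:box}
Let $c$ be an $\ell$-chain on $P$ whose boundary is supported in $\widetilde Q$. Then there is an $\ell$-cycle $c'$ such that $c-c'$ is supported in $\widetilde Q$. If $\Gamma$ acts on the coefficients and $c$ is equivariant, then $c'$ can be chosen equivariant.
\end{lemma}

\begin{proof}
Fix $j$. Each $\Delta$-orbit contains exactly one vertex $u$ with $m_j(u)=1$. So there is a unique $\Delta_*$-invariant $\ell$-chain $c_j$ with $c_j(u)=c(u)$ at all these vertices. It is equivariant if $c$ is. A vertex with $m_j\in\{2,\dots,2N-2\}$ lies outside $\widetilde Q$, so Lemma \ref{lem:turn} applies to it. By induction along the orbits,
\begin{equation}\label{eq:agree}
c_j(u)=c(u)\qquad\text{whenever }m_j(u)\notin\{-1,0\}.
\end{equation}

We claim that $c_j$ is a cycle. Since $\partial c_j$ is $\Delta_*$-invariant, it suffices to examine one facet in each $\Delta$-orbit. Choose it over $\langle F,m\rangle$, with $m_j=1$ if $j\in z(F)$, and with $m_j=2$ otherwise. In both cases it has a vertex whose $j$-th coordinate is $2$, so it is not in $\widetilde Q$. By \eqref{eq:face}, the source of any top cell containing it has $j$-th coordinate $1$ or $2$. Hence \eqref{eq:agree} gives $\partial c_j=\partial c=0$ on this facet.

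Next we compare $c_j$ and $c_k$. Let $u$ lie over a tope $T$ with $T_j\neq T_k$, so that $m_j(u)-m_k(u)$ is odd. On the orbit of $u$, two vertices have $m_j\in\{-1,0\}$ and two have $m_k\in\{-1,0\}$. These do not exhaust the orbit. For $N\geq3$ this is clear, and for $N=2$ the two pairs overlap because $m_j-m_k=\pm1$. So \eqref{eq:agree} gives $c_j=c_k$ at some vertex of the orbit, and hence at $u$.

If $T\neq\pm\one$ and $T_j=T_k$, we compare both chains with $c_i$ for an index $i$ with $T_i\neq T_j$, and again find $c_j(u)=c_k(u)$. Thus the cycle $c_j-c_k$ is supported on top cells over $[0,\one]$ and $[0,-\one]$. For a covector $F$ of rank $\ell-1$ we have $z(F)\neq\emptyset$, so $F\circ\one\neq F\circ(-\one)$. By $(*)$, no two of these top cells share a facet. Therefore $c_j-c_k=0$.

Let $c'$ be the common value of the $c_j$. By \eqref{eq:agree}, $c-c'$ is supported on top cells whose sources have labels in $\{-1,0\}^n$, as required.
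\end{proof}

Let $R=\Z[\Gamma]$, and let $R^{\E}$ be the free module with basis $(v_\eps)_{\eps\in\E}$. Fix a base vertex of $P$ over that of $\Sal_N$. Let $\widetilde S(\eps)$ be the lift of $\widehat S(\eps)$ through it.

\begin{proposition}\label{prop:class}
There is a class $w\in H^{\ell-1}(\Sal_N,R^{\E})$ which takes the value $v_\eps$ on $\widetilde S(\eps)$ for every $\eps\in\E$.
\end{proposition}

\begin{proof}
We first construct such a class on $Q$. The vertex of $\widehat S(\eps)$ over $-\one$ has label $\eps$. As $N\geq2$, it lies in no other sphere $\widehat S(\eps')$, whether $\eps'$ is consistent or not. For each $\eps\in\E$, choose a facet of $\widetilde S(\eps)$ containing the lift of this vertex, and orient it as part of the sphere. Let $w_0$ be the equivariant cochain on $\widetilde Q$ which takes the value $v_\eps$ on this facet, and vanishes outside the $\Gamma$-orbits of the chosen facets. Then $w_0(\widetilde S(\eps))=v_\eps$. It is a cocycle, because the boundaries of the top cells of $Q$ are spheres of consistent systems.

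It remains to show that $H^{\ell-1}(\Sal_N,A)\to H^{\ell-1}(Q,A)$ is surjective for every $R$-module $A$. Put $A^+=\Hom_\Z(A,\Q/\Z)$. The complexes $\Sal_N$ and $Q$ are finite, so the functor $\Hom_\Z(-,\Q/\Z)$ turns their cochains with coefficients in $A$ into their chains with coefficients in $A^+$. This functor is exact and faithful. So we must show that
\[
H_{\ell-1}(Q,A^+)\longrightarrow H_{\ell-1}(\Sal_N,A^+)
\]
is injective. Chains on $\Sal_N$ with coefficients in $A^+$ are the same as equivariant $A^+$-valued chains on $P$. If a cycle of $Q$ equals $\partial c$, then it equals $\partial(c-c')$ with $c'$ as in Lemma \ref{lem:box}. Hence it bounds in $Q$.
\end{proof}

For $\Gamma=1$, this argument also applies in rank $\ell=2$. It shows that the circles $\widehat S(\eps)$, $\eps\in\E$, are independent in $H_1(\Sal_N,\Z)$.

\subsection{Splitting off the spheres}

Put $d=\ell-1\geq2$.

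\begin{proof}[Proof of Theorem \ref{thm:om}]
Apply Proposition \ref{prop:class} with $\Gamma=1$. A space $K(\Z^{\E},d)$ is obtained from the bouquet $B$ by attaching cells of dimension at least $d+2$. Since $\dim\Sal_N=d+1$, the class $w$ is represented by a map $\Sal_N\to B$. The composite $B\to\Sal_N\to B$ induces the identity on $H_d(B,\Z)$, so it is homotopic to the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:class} with $\Gamma=\Gamma_N$. Regard $w$ as a class on $M_N\cong U_N\times\C^\times$, and restrict it to $U_N\times\{1\}$. This does not change its values on the spheres, since $\pi_d(\C^\times)=0$.

The smooth affine variety $U_N$ is homotopy equivalent to a finite CW complex $K$ of dimension $d$. Let $\widetilde K$ be its universal covering. Consider the $R$-linear maps
\[
R^{\E}\xrightarrow{\ \sigma\ }\pi_d(K)\xrightarrow{\ h\ }H_d(\widetilde K)\subset C_d(\widetilde K)\xrightarrow{\ w\ }R^{\E},
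\]
where $\sigma(v_\eps)=[S(\eps)]$, the map $h$ is the Hurewicz map of $\widetilde K$, and $w$ now denotes a cocycle representing our class. We have $wh\sigma=\mathrm{id}$, which proves (2).

For (1), modify the identity map of $K$ on each $d$-cell by adding the element of $\pi_d(K)$ prescribed by the cochain $-\sigma w$. We obtain a map $f:K\to K$ which is the identity on the $(d-1)$-skeleton and has difference cochain $-\sigma w$ relative to the identity. By naturality of difference cochains,
\[
f_*=\mathrm{id}-\sigma wh\ \text{ on }\pi_d(K),\qquad
f_*=\mathrm{id}-h\sigma w\ \text{ on }H_d(\widetilde K).
\]
In particular $f_*\sigma=0$. Let $Y$ be obtained from $K$ by attaching a $(d+1)$-cell along each sphere of $s_N$. Then $f$ extends to a map $g:Y\to K$.

The map $g\vee s_N:Y\vee B\to K$ is an isomorphism on $\pi_1$, and on the homology of the universal coverings in degrees below $d$. Since $h\sigma$ is injective,
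\[
H_{d+1}(\widetilde Y)=0,\qquad H_d(\widetilde Y)=H_d(\widetilde K)/h\sigma(R^{\E}).
\]
Now $H_d(\widetilde K)$ is the direct sum of $h\sigma(R^{\E})$ and the kernel of $w$ on $H_d(\widetilde K)$, and $f_*$ is the projection onto this kernel. So $g$ maps $H_d(\widetilde Y)$ isomorphically onto the second summand, while the lifts of $B$ give a basis of the first. By Whitehead's theorem, $g\vee s_N$ is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
Multiplication by $-1$ is homotopic to the identity of $M$, and it carries $S(\eps)$ to a sphere associated with $-\eps$. This proves sufficiency.

Conversely, suppose that the two spheres are freely homotopic up to orientation. Let $J$ index a minimal dependent set of $\ell+1$ forms. Every system on the subarrangement $\A_J$ is locally consistent, and exactly two opposite ones are inconsistent. The inclusion $M\subset M(\A_J)$ sends $S(\eps)$ to $S(\eps|_J)$. By Yoshinaga's theorem, if $\eps|_J$ is inconsistent, then so is $\eps'|_J$, and hence $\eps'|_J=\pm\eps|_J$.

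Consider the polytope
\[
\Pi=\Bigl\{\xi\in\R_{\geq0}^n\Bigm|\sum_j\xi_j=1,\ \sum_j\xi_j\eps_j\alpha_j=0\Bigr\}.
\]
It is non-empty by Gordan's theorem. By local consistency, the forms in the support of any point of $\Pi$ span $V^*$. A face of dimension $k$ therefore has a support of size $\ell+k+1$. So the support of each vertex is a set $J$ as above, with $\eps|_J$ inconsistent. The supports of adjacent vertices intersect, since both lie in a set of size $\ell+2$. The graph of $\Pi$ is connected, so the sign in $\eps'|_J=\pm\eps|_J$ is the same at all vertices.

Finally, the forms $\eps_i\alpha_i$, $i\in J$, positively span $V^*$. So every index $j$ occurs in the support of a point of $\Pi$, and hence of a vertex. Thus $\eps'=\pm\eps$.
\end{proof}

\section{Non-$K(\pi,1)$ arrangements}\label{sec:cor}

\subsection{An obstruction to $K(\pi,1)$}

It is shown in \cite[Theorem 5.1]{Y} that $\Sigma_k\neq\Sigma_{k+1}$ implies $\pi_k(M)\neq0$ for $k\geq2$. We can now say more. For a flat $X$ of codimension at least $3$, regard $\A_X$ as an essential arrangement in $V/X$, and let $s_X:B_X\to M(\A_X)$ be its bouquet of spheres.

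\begin{theorem}\label{thm:obst}
Let $k\geq2$.
\begin{enumerate}
\item If $\Sigma_k\neq\Sigma_{k+1}$, then an infinite bouquet of $k$-spheres is a homotopy retract of the universal covering of $M$. In particular, $\pi_{r(k-1)+1}(M)$ has infinite rank for every $r\geq1$.
\item For every $j\geq2$, the group $\bigoplus_X\pi_j(B_X)$ is a direct summand of $\pi_j(M)$.
\item If a simple oriented matroid has $\Sigma_k\neq\Sigma_{k+1}$, then $\pi_k(\Sal)\neq0$. So an aspherical Salvetti complex has $\Sigma_2=\Sigma_\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) There is a flat $X$ of codimension $k+1$ with $\E(\A_X)\neq\emptyset$. The groups $\Gamma_N$ of $\A_X$ are infinite. So Theorem \ref{thm:main} splits infinitely many $k$-spheres off the universal covering of $M(\A_X)$. The space $M(\A_X)$ is a homotopy retract of $M$, by Oka's localization argument. The last assertion follows because the rational homotopy Lie algebra of a bouquet of spheres is free.

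(2) Identify $V/X$ with a complement of $X$ in $V$, and choose $y\in X$ on no hyperplane outside $\A_X$. For small $\delta>0$, the map $\iota_X=y+\delta s_X$ takes $B_X$ into $M$. Theorem \ref{thm:main} and the projection $M\to M(\A_X)$ give a map $r_X$ from the universal covering of $M$ to $B_X$, which is a left homotopy inverse of a lift $\tilde\iota_X$.

It suffices to show that $r_{X'}\tilde\iota_X$ is null-homotopic for $X'\neq X$. If $\A_X\subset\A_{X'}$, this holds because the spheres of $B_{X'}$ have larger dimension. Otherwise each $\eps\in\E(\A_X)$ is consistent on $\A_X\cap\A_{X'}$. Choose $v$ in the selected half-spaces of these hyperplanes. For small $\delta$, the linear homotopy from $y+\delta(x+\ii\,\theta(x))$ to the constant $y+\ii\,\delta v$ avoids all hyperplanes of $\A_{X'}$.

(3) There is a covector $F$ of rank $k+1$ such that the restriction of the oriented matroid to $z(F)$ has $\E\neq\emptyset$. The Salvetti complex of this restriction consists of the cells $[G,T]$ with $G\geq F$. It is a retract of $\Sal$, by the order-preserving map $[G,T]\mapsto[F\circ G,F\circ T]$. Now apply Theorem \ref{thm:om}.
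\end{proof}

\subsection{Examples}

\begin{example}\label{ex:generic}
Let $\A$ be generic, with $n>\ell$. Every system is locally consistent, so
\[
|\E|=2^n-2\sum_{i=0}^{\ell-1}\binom{n-1}{i}.
\]
By \cite{Ha}, $U$ is homotopy equivalent to the $(\ell-1)$-skeleton of an $(n-1)$-torus. Hence $\pi_{\ell-1}(U)$ has rank $|\chi(U)|=\binom{n-2}{\ell-1}$ over $\Z[\pi_1(U)]$. If the spheres are independent over the group ring of a subgroup of finite index, that index is at least $|\E|/\binom{n-2}{\ell-1}$. For fixed $\ell$, the index $2^{n-1}$ of $\Gamma_2$ in Theorem \ref{thm:main} is therefore optimal up to a factor polynomial in $n$.
\end{example}

Some arrangements with $\Sigma_2=\Sigma_\ell$ are not $K(\pi,1)$. The example in \cite{Y} is the cone $cX_2$ over a line arrangement $X_2$, whose group contains $\Z^3$ by an observation of Paris \cite[\S3.4]{FR}. Question 5.6 of \cite{Y} asks whether its higher homotopy is detected by a twisted Hurewicz map
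\[
\eta_{\scL}:\pi_k(M)\otimes\scL_{x_0}\longrightarrow H_k(M,\scL),
\]
as introduced in \cite{Y08}. The following criterion gives a positive answer.

Consider a line arrangement in $\R^2$, with coordinates $(x,y)$, which contains $L_0=\{y=0\}$ and $L_1=\{y=1\}$. Call a line \emph{slanted} if it is not horizontal. Call an intersection point of two slanted lines a \emph{crossing}.

\begin{proposition}\label{prop:strip}
Assume the following.
\begin{itemize}
\item[(a)] The strip $0<y<1$ contains no crossing and no horizontal line of the arrangement.
\item[(b)] No slanted line contains both a crossing on $L_0$ and a crossing on $L_1$.
\item[(c)] Two slanted lines $H$ and $H'$ meet at a point $p$ which lies on no horizontal line of the arrangement.
\end{itemize}
Let $W\subset\C^2$ be the complexified complement. Let $\scL$ be the rank one complex local system with monodromy $-1$ around $L_0$ and $H'$, and monodromy $1$ around the other lines. Then $\eta_{\scL}:\pi_2(W)\otimes\C\to H_2(W,\scL)$ is non-zero.
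\end{proposition}

\begin{proof}
After a shear and a translation in $x$, assume that $H=\{x=0\}$. Let $Z\subset\R$ be the set of heights of the crossings and of the horizontal lines. Over $\C\setminus Z$, the projection $y$ makes $W$ a fiber bundle $W^\circ$, whose fiber is $\C$ minus one point for each slanted line. Take $1/2$ as base point. Let $a_0$ and $a_1$ be the meridians of $0$ and $1$ reached along the real axis, which exist by (a). Choose a meridian $b$ of $y(p)$ so that $a_0,a_1,b$ freely generate $\pi_1(\C\setminus\{0,1,y(p)\})$. Put
\[
a=[a_0,a_1],\qquad f=[a,b].
\]
For a loop $\gamma$ in $\C\setminus Z$ and small $\delta>0$, let $\gamma^\delta$ be the loop $\{\delta\}\times\gamma$ in $W^\circ$.

We first show that $f^\delta$ is null-homotopic in $W$. For $i=0,1$, the braid along $a_i$ is a product of full twists on blocks of consecutive strands, with one block for each crossing on $L_i$. By (b), all these blocks are disjoint, so the braid along $a$ is trivial. The corresponding loop of configurations therefore bounds a disk, on which we may keep the point of $H$ at $x=0$. For small $\delta$, the section $x=\delta$ extends over this disk. So $a^\delta$ commutes with the fundamental group of the fiber.

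The image of that group in $\pi_1(W)$ is normal, since $\pi_1(W^\circ)\to\pi_1(W)$ is surjective. Hence it contains every meridian of every slanted line. The loop $b^\delta$ is conjugate to a loop in a small ball around $p$, so by (c) it is a product of such meridians and their inverses. Thus $a^\delta$ commutes with $b^\delta$, as claimed.

Let $W'$ be the complement of the lines other than $H$, and put $W''=W'\setminus W$, a punctured copy of $H\otimes\C$. The local system $\scL$ extends to $W'$. On $W''$, it is the restriction of the local system on $\C\setminus\{0,1,y(p)\}$ with monodromies $-1,1,-1$ along $a_0,a_1,b$. The Fox derivative
\[
\frac{\partial f}{\partial a_1}=(1-aba^{-1})(a_0-a)
\]
then takes the value $-4$. Hence $f$ defines a non-zero class in $H_1(W'',\scL)$. In the Gysin sequence (compare \cite{Co})
\[
H_3(W',\scL)\longrightarrow H_1(W'',\scL)\longrightarrow H_2(W,\scL),
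\]
the first group vanishes because $W'$ is an affine surface. So the torus $\{|x|=\delta\}\times f$ represents a non-zero class in $H_2(W,\scL)$.

The curve $f^\delta$ on this torus bounds a disk in $W$. The map of the torus thus extends to a torus with a disk attached, which is homotopy equivalent to $S^1\vee S^2$. The pull-back of $\scL$ to this space is trivial, and the fundamental class of the torus is that of $S^2$, up to sign. So our non-zero class is in the image of $\eta_{\scL}$.
\end{proof}

\begin{remark}
Pushing loops off a line was used by M\"ucksch \cite[Theorem 4.2]{Mu}, who showed that this operation is injective on $\pi_1$ for aspherical arrangements of rank three. Given the loop $f$, his theorem already yields $\pi_2(W)\neq0$. Proposition \ref{prop:strip} adds the detection by a rank one local system.
\end{remark}

\begin{example}\label{ex:x2}
In suitable affine coordinates, the arrangement $X_2$ of \cite[Example 5.5]{Y} is
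\[
y(y-1)\,x(x-1)\,(2x-y)(2x-y-1)=0.
\]
Its crossings are $(0,0)$, $(1,1)$, $(1,2)$ and $(0,-1)$, so (a) holds. The first lies on the slanted lines $x=0$ and $2x-y=0$, and the second on $x=1$ and $2x-y=1$, so (b) holds. For (c), take $p=(0,-1)$.

Since $M(cX_2)\cong W\times\C^\times$, the twisted Hurewicz map on $\pi_2(M(cX_2))$ is non-zero for the local system with monodromy $-1$ around the cones over $y=0$ and $2x-y=1$, and trivial monodromy elsewhere. This answers \cite[Question 5.6]{Y}.
\end{example}

\begin{question}
If a real line arrangement is not $K(\pi,1)$, must the twisted Hurewicz map on $\pi_2$ be non-zero for some rank one local system?
\end{question}

\end{document}
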